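\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}_m}
\newcommand{\D}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\title{Equivalence of synthetic and distributional lower Ricci bounds\\ for Finsler metrics of Geroch--Traschen class}
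\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a reversible Finsler metric and a measure on a closed manifold whose coefficients are continuous and have square integrable first derivatives in the base variable. We prove that the weighted Ricci curvature $\Ric_N$ is bounded below by $K$ as a distribution if and only if the entropic curvature-dimension condition $\CD^e(K,N)$ holds. Both are equivalent to uniform approximability by smooth structures that violate the bound only by an error tending to zero in $L^1$. The proofs use neither the heat flow nor any non-branching property of geodesics.
\vskip 1em
\end{abstract}

\section{Introduction}

A lower Ricci bound for a metric that is not twice differentiable can be understood in two ways. One may compute the curvature as a distribution and ask that it dominate a multiple of the metric, which is the usual procedure in general relativity \cite{GT,Graf}. Or one may require the entropy to be convex along optimal transports, following Lott--Villani \cite{LV} and Sturm \cite{Sturm}. Kunzinger, Oberguggenberger and Vickers \cite{KOV} began the comparison of the two notions. They passed from the first to the second for Riemannian metrics of class $C^1$, and back for $C^{1,1}$-metrics under an extra hypothesis, and they asked whether the theories separate in lower regularity. The first implication was extended to Lipschitz metrics in \cite{KOhV}, and a Lorentzian counterpart appears in \cite{BSC}. Mondino and Ryborz \cite{MR} proved the equivalence for continuous Riemannian metrics of class $W^{1,2}$, that is, for the continuous members of the Geroch--Traschen class.

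The synthetic condition, however, is not confined to Riemannian geometry. Its smooth models are the Finsler manifolds, on which it is equivalent to a bound on the weighted Ricci curvature by a theorem of Ohta \cite{Ohta}. The proof in \cite{MR} does not reach this setting. It goes through the characterisation of $\mathrm{RCD}$ spaces by Bochner's inequality \cite{AGS,EKS}, which depends on the linearity of the heat flow and on its contractivity in the Wasserstein distance. Both properties already fail on non-Euclidean normed spaces \cite{OS12}. Distributional curvature bounds for Finsler structures were recently introduced by Er\"os, Minguzzi, Ohanyan and Ohta \cite{EMOO}, who list their relation to optimal transport as an open direction, in positive definite as well as in Lorentzian signature.

We settle this question for reversible Finsler metrics on closed manifolds that are smooth in the fibres and, together with the reference measure, of class $C^0\cap W^{1,2}$ in the base. The distributional inequality $\Ric_N\ge KF^2$ turns out to be equivalent to $\CD^e(K,N)$, and for $N=\infty$ also to the $\infty$-Ricci bound of Lott--Villani used in \cite{KOV} (Theorem \ref{th:main}). The Sobolev exponent $2$ is the natural limit here, since the curvature is quadratic in first derivatives. One half of the proof is a stability theorem which needs no Sobolev regularity: a uniform limit of smooth Finsler structures satisfies $\CD^e(K,N)$ as soon as their curvature deficits tend to zero in $L^1$ (Theorem \ref{th:stab}). For comparison, Ketterer's stability theorem \cite{Ket}, which concerns the weaker measured Gromov--Hausdorff convergence, requires $L^p$ with $p>N/2$. For Riemannian metrics on closed manifolds we obtain a new proof of the equivalence in \cite{MR}.

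In both directions the heat flow is replaced by a penalised transport problem. An $L^1$-small deficit is invisible to a transport with bounded density and bounded speed. We enforce these two bounds by penalties, and the resulting pressure only improves the convexity of the entropy. This favourable sign is known from mean field games \cite{GS,BP}, and our time discretisation is that of Lavenant and Santambrogio \cite{LS}. For the converse we extract a weak Bochner inequality from a single penalised Hopf--Lax step, using Rajala's geodesics of bounded density \cite{Raj}. Section \ref{sec:ot} collects the facts on optimal transport that we need, and Section \ref{sec:dist} defines the curvature. In Section \ref{sec:reg} distributional bounds are characterised by regularisation. The two implications occupy Sections \ref{sec:forward} and \ref{sec:converse}.

\section{Optimal transport for continuous Finsler metrics}\label{sec:ot}

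Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge2$, $K\in\R$ and $N\in(n,\infty]$, with $1/\infty=0$. We write $|\cdot|$ for an auxiliary Riemannian norm. A \emph{continuous structure} $(F,m)$ consists of a continuous function $F$ on $TM$ that is a norm on each fibre, and a probability measure $m$, locally of the form $e^{-V}dx$ with $V$ continuous. The induced distance $d$ is geodesic, the metric speed of a Lipschitz curve is $F(\dot\gamma)$ a.e., and in charts $d(x,x')=(1+o(1))F(x,x'-x)$ as $x'\to x$. Densities are always taken with respect to $m$.

Put $L=F^2/2$. We call the structure \emph{strongly convex} if, off the zero section, all fibre derivatives $\partial_v^\alpha L$ exist and are continuous and $g=L_{vv}$ is positive definite. It is \emph{smooth} if, in addition, $V$ is smooth and $L$ is smooth off the zero section. In the strongly convex case let $H$ be the Legendre transform of $L$, and $\nabla f=H_\xi(x,df)$. By compactness and homogeneity there is $c>0$ with
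\begin{equation}\label{eq:convex}
L(v)+H(\xi)-\xi(v)\ge c|v-H_\xi(\xi)|^2,\qquad
(df'-df)(\nabla f'-\nabla f)\ge c|\nabla f'-\nabla f|^2 .
\end{equation}

The Lott--Villani class $\mathcal{DC}_\infty$ consists of the functions $U(r)=r\,h(\log r)$ with $h:\R\to\R$ convex and non-decreasing. For a probability measure $\nu=\rho m+\nu_s$ with singular part $\nu_s$ set
\[
\cU_h(\nu)=\int h(\log\rho)\rho\,dm+h(\infty)\nu_s(M),\qquad \lambda_K(h)=\inf Kh'_+ .
\]
The choice $h(s)=s$ gives the entropy $\Ent\ge0$. Each $\cU_h$ is weakly lower semicontinuous, jointly in $\nu$ and $m$ (\cite[App.\ B]{LV}). Let $s_k(t)=\sin(t\sqrt k)/\sin\sqrt k$ for $k<\pi^2$, with the usual reading for $k\le0$, and $s_k(t)=\infty$ for $k\ge\pi^2$, $t>0$.

\begin{Definition}[\cite{LV,Sturm,EKS}]\label{def:cd}
Write $W=W_2(\nu_0,\nu_1)$. The space $(M,d,m)$ has \emph{$\infty$-Ricci curvature bounded below by $K$} if any $\nu_0,\nu_1$ are joined by a $W_2$-geodesic such that, for all $h$ as above and all $t$,
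\begin{equation}\label{eq:LV}
\cU_h(\nu_t)\le(1-t)\cU_h(\nu_0)+t\,\cU_h(\nu_1)-\tfrac12\lambda_K(h)\,t(1-t)W^2 .
\end{equation}
It satisfies $\CD^e(K,\infty)=\CD(K,\infty)$ if this is required for $h(s)=s$ only. For $N<\infty$ it satisfies $\CD^e(K,N)$ if any $\nu_0,\nu_1$ of finite entropy are joined by a geodesic with
\begin{equation}\label{eq:CDe}
e^{-\Ent(\nu_t)/N}\ge s_k(1-t)\,e^{-\Ent(\nu_0)/N}+s_k(t)\,e^{-\Ent(\nu_1)/N},\qquad k=KW^2/N .
\end{equation}
\end{Definition}

The condition $\CD^e(K,N)$ implies $\CD^e(K,N')$ for $N'\in[N,\infty]$, see \cite{EKS}. A \emph{plan} is a probability measure $\Pi$ on curves $[0,T]\to M$, and $\Pi_s$ denotes its marginal at time $s$. It has \emph{bounded compression} if $\Pi_s\le Cm$ for all $s$. Every $W_2$-geodesic is the family of marginals of an \emph{optimal plan}, i.e., a plan on minimising constant speed curves whose endpoints are coupled optimally (\cite[Cor.\ 7.22]{Vil}).

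\begin{Theorem}[Rajala {\cite[Th.\ 1.3]{Raj}}]\label{th:rajala}
In a $\CD(K,\infty)$ space of diameter $D$, any two measures with densities at most $\Lambda$ are joined by a $W_2$-geodesic with densities at most $e^{K^-D^2/12}\Lambda$.
\end{Theorem}

Optimal plans need not be unique a priori, but their initial velocities are.

\begin{Lemma}\label{lem:initial}
Let $(F,m)$ be strongly convex, $\Pi$ an optimal plan on $[0,t]$ with $\Pi_0\ll m$, and $\varphi$ a Kantorovich potential for the cost $c=d^2/2t$. Then $\Pi$-a.e.\ curve $\gamma$ is differentiable at $0$, with $\dot\gamma_0=\nabla(-\varphi)(\gamma_0)$, and has speed $F(\dot\gamma_0)$.
\end{Lemma}
\begin{proof}
For a.e.\ $\gamma$ the Lipschitz function $\varphi$ is differentiable at $x=\gamma_0$, and $\varphi(x')-\varphi(x)\le c(x',\gamma_t)-c(x,\gamma_t)$ for all $x'$. Let $r$ be the speed of $\gamma$. The triangle inequality shows that $d\varphi(x)$ has dual norm at most $r$. Taking $x'=\gamma_s$, we see that any limit point $w$ of $(\gamma_s-x)/s$ as $s\to0$ satisfies $-d\varphi(w)\ge r^2$ and $F(w)\le r$. Hence $F(w)=r$ and $w=\nabla(-\varphi)$ by \eqref{eq:convex}.
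\end{proof}

Next comes the usual optimality condition for penalised problems (cf.\ \cite{LS}).

\begin{Lemma}\label{lem:penal}
Let $c$ be a Lipschitz cost with optimal total cost $\mathcal C$, let $\phi$ be Lipschitz, and let $\nu_1',\dots,\nu_r'$ be probability measures. Let $\Lambda\in(1,\infty]$ and let $\Psi$ be continuous on $[0,\Lambda]\cap\R$, infinite beyond $\Lambda$, and $C^2$ on $(0,\Lambda)$ with $\Psi''>0$ and $\Psi'((0,\Lambda))=\R$. Then
\[
\nu=\rho m\ \mapsto\ \int\phi\,d\nu+\sum_i\mathcal C(\nu,\nu_i')+\int\Psi(\rho)\,dm
\]
has a minimiser. For any minimiser there are $c$-concave Kantorovich potentials $\varphi_i$ for $(\nu,\nu_i')$ such that $\Psi'(\rho)+\phi+\sum_i\varphi_i$ is constant. In particular, $\rho$ is Lipschitz with values in $(0,\Lambda)$.
\end{Lemma}
\begin{proof}
Existence follows from lower semicontinuity, as $\Psi$ is superlinear. By duality, $\mathcal C(\nu,\nu_i')$ is the maximum of $\int\varphi_i\,d\nu+\int\varphi_i^c\,d\nu_i'$ over the compact convex set of functions with a suitable Lipschitz bound that vanish at a base point. This expression is affine in $\nu$, and concave and continuous in $\varphi_i$. The minimax theorem therefore provides $\varphi_i$ that form a saddle point with the minimiser $\nu$. Thus the $\varphi_i$ are optimal for $(\nu,\nu_i')$, and $\nu$ minimises $\int(\phi+\sum\varphi_i)\,d\nu+\int\Psi(\rho)\,dm$. The only minimiser of the latter is $\rho=(\Psi')^{-1}(\mathrm{const}-\phi-\sum\varphi_i)$. Since $\rho>0$, optimality forces $\varphi_i=\varphi_i^{cc}$.
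\end{proof}

Fix an embedding $M\subset\R^q$ with nearest point projection $\pi$, and put $\Phi_z(x)=\pi(x+z)$. For small $z\in\R^q$ these are diffeomorphisms of $M$, and $z\mapsto\Phi_z(x)$ is a submersion.

\begin{Lemma}\label{lem:competitor}
Let $\nu_0,\nu_1$ have bounded densities and let $\delta>0$. There is a plan $\Pi^*$ on $[0,1]$ from $\nu_0$ to $\nu_1$, of bounded compression, whose curves are Lipschitz with speed at most $\operatorname{diam}M+1$, such that $\iint F^2(\dot\gamma)\,dt\,d\Pi^*\le W_2^2(\nu_0,\nu_1)+\delta$.
\end{Lemma}
\begin{proof}
Let $b,s:[0,1]\to[0,1]$ be piecewise affine, with values $0,1,1,0$ and $0,0,1,1$, respectively, at the break points $0,\eps,1-\eps,1$. Choose $\gamma$ according to an optimal plan and, independently, $z$ uniformly in the ball of radius $\eps^2$. Let $\Pi^*$ be the law of $t\mapsto\Phi_{b(t)z}(\gamma_{s(t)})$. Its marginals are bounded on $[\eps,1-\eps]$ by the submersion property, and at the other times because $\nu_0,\nu_1$ have bounded densities. The speed of the new curve is at most $d(\gamma_0,\gamma_1)+o(1)$, uniformly as $\eps\to0$.
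\end{proof}

\section{The distributional weighted Ricci curvature}\label{sec:dist}

\begin{Definition}
A strongly convex structure is of \emph{Geroch--Traschen class} if in each chart $U$ we have $V\in W^{1,2}_{\rm loc}(U)$ and $\partial_x\partial_v^\alpha L\in L^2_{\rm loc}(U\times(\R^n\setminus0))$ for all $\alpha$.
\end{Definition}

Weighted Riemannian metrics of class $C^0\cap W^{1,2}$ are the special case in which $L$ is quadratic. For local estimates we use the norms
\[
\|f\|_p=\Big\|\sup_{v\in\Omega}|f(\cdot,v)|\Big\|_{L^p(U')},\qquad U'\Subset U,\quad \Omega\Subset\R^n\setminus0 .
\]
The Sobolev embedding in $v$ gives $\|\partial_x\partial_v^\alpha L\|_2<\infty$. We say that structures converge \emph{strongly} if $V$ and all $\partial_v^\alpha L$ converge locally uniformly and their first $x$-derivatives converge in $\|\cdot\|_2$. Mollification in a chart yields strong local approximations by smooth data. By implicit differentiation, $H$ has the same regularity as $L$ and converges in the same sense.

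The geodesic equation reads $\ddot x=a(x,\dot x)$, where
\begin{equation}\label{eq:spray}
a=g^{-1}b,\qquad b_l=L_{x^l}-v^kL_{v^lx^k}.
\end{equation}
Let $A=\frac12\partial_va$, and let $S=v\cdot\partial V-\tr A$ be the $S$-curvature. For smooth structures the weighted Ricci curvature of \cite{Ohta} is $\Ric_N=\Ric+\dot S-S^2/(N-n)$, the dot denoting the derivative along geodesics. In the coordinate formulae for $\Ric$ and $\dot S$ (\cite{Shen}) the derivatives of $\tr A$ cancel, leaving
\begin{equation}\label{eq:ric}
\Ric_N=-\partial_{x^i}a^i+v^iv^j\partial_i\partial_jV-\tr(A^2)+a\cdot\partial V-\frac{S^2}{N-n}.
\end{equation}
In the Geroch--Traschen class $a$, $A$, $S$ and $\partial V$ have finite $\|\cdot\|_2$-norms. So \eqref{eq:ric} defines a distribution in $(x,v)$, which is continuous under strong convergence. By approximation it is independent of the chart and natural under diffeomorphisms.

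\begin{Definition}
The \emph{distributional bound} $\Ric_N\ge KF^2$ means that $\Ric_N-KF^2$ is a non-negative distribution on $TM\setminus0$. For a smooth structure, the \emph{deficit} is the continuous function
\[
\kappa(x)=\max_{F(x,v)=1}\big(K-\Ric_N(x,v)\big)_+ .
\]
\end{Definition}

We shall use the Bochner identity (cf.\ \cite{OS14}) in the following coordinate form. The operators $D$ and $\dv$ act in $x$, with $\dv X=\tr DX-X\cdot\partial V$.

\begin{Lemma}\label{lem:riccati}
Let $(F,m)$ be smooth, $X$ a non-vanishing local vector field, and $B=DX-A(X)$, so that $\dv X=\tr B-S(X)$.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{eq:riccati}
X(\dv X)+\dv\big(a(X)-DX\,X\big)=-\tr(B^2)-\Ric_\infty(X).
\end{equation}
If $X$ is the velocity field at some instant of a family of geodesics, the left-hand side is the derivative of $\dv X$ along them.
\item[(ii)] Let $\cL=\ell(F)$ with $\ell',\ell''>0$ on $(0,\infty)$, and $Q=D(\cL_v(x,X))$. Then $\cL_{vv}B=Q+\Xi(x,X)$, where $\Xi$ is the symmetric matrix
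\[
\Xi_{lk}=\tfrac12\big(\cL_{v^lv^kv^i}a^i+v^j\cL_{v^lv^kx^j}-\cL_{v^lx^k}-\cL_{v^kx^l}\big).
\]
If $Q$ is symmetric, then $\tr(B^2)+\Ric_\infty(X)\ge\frac1N(\dv X)^2+\Ric_N(X)$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) The velocity field of a family of geodesics satisfies $\partial_tX=a(X)-DX\,X$. Along the geodesics, $\tr DX$ therefore has derivative
\[
-\tr(DX^2)+2\tr(A\,DX)+\partial_{x^i}a^i=-\tr(B^2)+\tr(A^2)+\partial_{x^i}a^i,
\]
and $X\cdot\partial V$ has derivative $X^iX^j\partial_i\partial_jV+a\cdot\partial V$. Subtract.

(ii) The extremals of $\cL$ are the geodesics, so $\cL_{v^lv^i}a^i=\cL_{x^l}-v^j\cL_{v^lx^j}$. Differentiate in $v^k$ and combine the result with $(\cL_{vv}DX)_{lk}=Q_{lk}-\cL_{v^lx^k}$. If $Q$ is symmetric, $B$ has real eigenvalues because $\cL_{vv}>0$. Hence $\tr(B^2)\ge(\tr B)^2/n$, and finally $(\tr B)^2/n+S^2/(N-n)\ge(\tr B-S)^2/N$.
\end{proof}

\section{Regularisation}\label{sec:reg}

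Let $(F,m)$ be of Geroch--Traschen class. We average its pull-backs, each of which satisfies the same curvature bounds as $(F,m)$. Write $L_z=\Phi_z^*L$ and $\Phi_z^*m=e^{-V_z}dx$. With a standard mollifier $\omega_\eps\ge0$ on $\R^q$, set
\[
L_\eps=\int L_z\,\omega_\eps(z)\,dz,\qquad V_\eps=\int V_z\,\omega_\eps(z)\,dz+c_\eps .
\]
A change of chart adds the same function to all $V_z$. So $m_\eps=e^{-V_\eps}dx$ is globally defined, and we choose $c_\eps$ to make it a probability measure.

Let $\iota:U\to M\subset\R^q$ be a local parametrisation. The operators
\[
\mathcal X_k=\partial_{x^k}-\partial_k\iota(x)\cdot\partial_z
\]
annihilate $\Phi_z(x)$. Applied to a function of the form $f(\Phi_z(x),D\Phi_z(x)v)$, they thus produce only $v$-derivatives of $f$. Integrating by parts in $z$ we conclude that $(F_\eps,m_\eps)$ is a smooth structure. The pull-backs converge strongly to $(F,m)$ as $z\to0$, and hence so does $(F_\eps,m_\eps)$ as $\eps\to0$.

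The next statement is a commutator estimate of Friedrichs type. Related estimates are in \cite{Graf,KOV,MR} for quadratic $L$, and in \cite{EMOO} for Finsler structures of class $C^1$ in the base.

\begin{Proposition}\label{prop:comm}
As $\eps\to0$,
\[
\Big\|\Ric_N[L_\eps,V_\eps]-\int\Ric_N[L_z,V_z]\,\omega_\eps(z)\,dz\Big\|_1\to0 .
\]
\end{Proposition}
\begin{proof}
The second term of \eqref{eq:ric} is linear and drops out. The last three are products of two factors that converge in $\|\cdot\|_2$, so they contribute $o(1)$. Since $b$ in \eqref{eq:spray} is linear in $L$, it remains to treat the first $x$-derivatives of
\[
a_\eps-\int a_z\,\omega_\eps\,dz=\int G_zb_z\,\omega_\eps\,dz,\qquad G_z:=g_\eps^{-1}-g_z^{-1}.
\]
The function $b_z$ is a combination, with smooth coefficients, of terms $(\partial_x^\beta\partial_v^\alpha L)(\Phi_z(x),D\Phi_z(x)v)$ with $|\beta|\le1$. Hence $r_z:=\mathcal X_kb_z$ is of the same form, and $\|r_z\|_2\le C$. Writing $\partial_{x^k}b_z=\partial_k\iota\cdot\partial_z(b_z-b_0)+r_z$ we find
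\[
\partial_{x^k}\int G_zb_z\,\omega_\eps\,dz=\int\Big[(\partial_{x^k}G_z)b_z\,\omega_\eps+G_zr_z\,\omega_\eps-\partial_k\iota\cdot\partial_z(G_z\omega_\eps)\,(b_z-b_0)\Big]dz .
\]
This holds for smooth $L$, and then in general by strong approximation. Uniformly for $|z|\le\eps$ we have $\|\partial_zg_z\|_2\le C$, and therefore $\|\partial_zG_z\|_2\le C$ and $\|G_z\|_2\le C\eps$. Moreover, $\|\partial_xG_z\|_2\to0$ and $\|b_z-b_0\|_2\to0$. As $\int|\partial_z\omega_\eps|\le C/\eps$, all three terms tend to zero in $\|\cdot\|_1$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{Theorem}\label{th:reg}
A Geroch--Traschen structure satisfies $\Ric_N\ge KF^2$ distributionally if and only if the deficits $\kappa_\eps$ of $(F_\eps,m_\eps)$ tend to zero in $L^1$.
\end{Theorem}
\begin{proof}
If the bound holds, then $\Ric_N[L_z,V_z]\ge2KL_z$ for every small $z$. Averaging and using Proposition \ref{prop:comm} gives $\|(2KL_\eps-\Ric_N[L_\eps,V_\eps])_+\|_1\to0$. Conversely, the inequality $\Ric_N[L_\eps,V_\eps]\ge(K-\kappa_\eps)F_\eps^2$ passes to the limit in $\D'$.
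\end{proof}

\section{From distributional to synthetic bounds}\label{sec:forward}

We first work on a smooth structure with deficit $\kappa$. Call $h$ \emph{admissible} if it is smooth, convex, non-decreasing and Lipschitz, and put $p(r)=rh'(\log r)$, so that $p,p'\ge0$. To a plan $\Pi$ we attach the functions
\[
u_h(t)=\cU_h(\Pi_t),\quad E(t)=\Ent(\Pi_t),\quad w(t)=\int F^2(\dot\gamma_t)\,d\Pi,\quad e(t)=\int\kappa(\gamma_t)F^2(\dot\gamma_t)\,d\Pi .
\]
Our aim is to construct almost optimal plans for which $e$ is small and
\begin{equation}\label{eq:ode}
u_h''\ge\lambda_K(h)\,w-\|h'\|_\infty\,e\quad\text{for all admissible }h,\qquad E''\ge\tfrac1N(E')^2+Kw-e .
\end{equation}

Let $\tau>0$, and let $\ell$ be smooth on $[0,\infty)$ with $\ell(r)=r^2/2$ near $0$ and $\ell''\ge1$. Let $\cH$ be the Legendre transform of $\cL=\ell(F)$. The minimal $\cL$-action on $[0,\tau]$ is $c=\tau\ell(d/\tau)$, and it is attained exactly by the minimising geodesics. The first lemma is a variant of the Jacobian calculus of \cite{CMS,Ohta,Kell}.

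\begin{Lemma}\label{lem:step}
Let $\nu=\rho m$ and $\nu'$ have continuous positive densities, and let $\varphi$ be a $c$-concave Kantorovich potential. There is a unique $c$-optimal plan $\Pi$ on $[0,\tau]$ from $\nu$ to $\nu'$, and its initial velocity is $X=\cH_\xi(-d\varphi)$. The functions $u_h$ are continuous on $[0,\tau]$, and \eqref{eq:ode} holds in $\D'(0,\tau)$. If $\rho$ is Lipschitz, then $u_h'(0+)$ is finite and
\begin{equation}\label{eq:slope}
u_h'(0+)\ge\int p'(\rho)\,d\rho(X)\,dm .
\end{equation}
\end{Lemma}
\begin{proof}
Since $\cL$ is locally $C^{1,1}$, varying the initial point of a minimiser shows that $c(\cdot,y)$ is uniformly semiconcave, with supergradient $-\cL_v(\dot\gamma_0)$. So $\varphi$ is semiconcave, and a.e.\ point $x$ is transported along the geodesic $t\mapsto T_t(x)$ with initial velocity $X(x)$. Two such geodesics that meet at a time in $(0,\tau)$ coincide. Otherwise, exchanging their final parts and cutting the corners would contradict $c$-cyclical monotonicity. Thus $T_t$ is essentially injective for $t<\tau$, and by symmetry also for $t=\tau$.

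By Alexandrov's theorem, $\varphi$ has a second order expansion at a.e.\ $x$, and $T_t$ is approximately differentiable there. Denote its Jacobian with respect to $m$ by $J_t$. At a.e.\ point with $d\varphi=0$ the Hessian of $\varphi$ vanishes and $J_t\equiv1$. At the other points the differential of $T_t$ is that of the smooth family of geodesics generated by the Taylor polynomial of $\varphi$. The geodesic from $x$ minimises $-\varphi(\gamma_0)+\int_0^\tau\cL$ among curves with the same final point, so Jacobi's condition gives $J_t>0$ for $t<\tau$. Also $J_\tau>0$ a.e., because $\nu'\ll m$. By the area formula, $\Pi_t$ has density $\rho_t$ with $\rho_t(T_t)J_t=\rho$. The momenta of the smooth family form a closed one-form at all times, so Lemma \ref{lem:riccati} applies to $\lambda_t=\log J_t$:
\begin{equation}\label{eq:lambda}
\ddot\lambda_t\le-\tfrac1N\dot\lambda_t^2-(K-\kappa(T_t))F^2(X).
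\end{equation}
Here $\dot\lambda_0$ is the pointwise value of $\dv X$, computed with the Alexandrov Hessian.

Mollify $\varphi$ in a chart. The resulting Lipschitz fields $X_j=\cH_\xi(-d\varphi_j)$ converge boundedly a.e.\ to $X$. Their divergences converge a.e.\ to $\dot\lambda_0$. They are also uniformly bounded below, since $D^2\varphi_j\le C$ and $0\le\cH_{\xi\xi}\le C$. Fatou's lemma and a partition of unity show that $\dot\lambda_0\in L^1$ and
\begin{equation}\label{eq:fatou}
\int f\dot\lambda_0\,dm\le-\int df(X)\,dm\qquad\text{for all Lipschitz }f\ge0 .
\end{equation}

Now $u_h(t)=\int h(\log\rho-\lambda_t)\,d\nu$. As $\lambda_t$ is uniformly semiconcave in $t$ and $\lambda_\tau$ is bounded, we have $-C\le\lambda_t\le C+\tau|\dot\lambda_0|$. Hence $u_h$ is continuous. The second $t$-derivative of the integrand is at least $-h'\ddot\lambda_t$, so \eqref{eq:lambda} yields the first inequality in \eqref{eq:ode}. For the second use in addition $\int\dot\lambda_t^2\,d\nu\ge E'(t)^2$. Finally, monotone convergence gives $u_h'(0+)=-\int p(\rho)\dot\lambda_0\,dm$, and \eqref{eq:slope} follows from \eqref{eq:fatou}.
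\end{proof}

The key point of the next estimate is that it involves only the $L^1$-norm of $\kappa$.

\begin{Proposition}\label{prop:key}
Let $(F,m)$ be smooth and let $\nu_0,\nu_1$ have continuous positive densities. Suppose that they are joined by a plan $\Pi^*$ on $[0,1]$ with marginals at most $\Lambda m$ and speeds at most $R$. For each $\delta\in(0,1)$ there is a plan $\Pi$ from $\nu_0$ to $\nu_1$ such that the $u_h$ are continuous on $[0,1]$, \eqref{eq:ode} holds in $\D'(0,1)$, and
\[
\int_0^1w\,dt\le\iint F^2(\dot\gamma)\,dt\,d\Pi^*+2\delta,\qquad
\int_0^1e\,dt\le8\Lambda R^2\|\kappa\|_{L^1(m)}+\delta .
\]
\end{Proposition}
\begin{proof}
Let $\Theta$ be large. Choose $\ell$ as above with $\ell(r)=r^2/2$ for $r\le R$ and $\ell(r)\ge\Theta r^2$ for $r\ge2R$. Choose
\[
\Psi(r)=\delta'(r\log r+1)+\Theta'(r-\Lambda)_+^3\ge0
\]
with $\delta',\Theta'>0$ such that $\Psi\le\delta$ on $[0,\Lambda]$ and $\Psi(r)\ge\Theta r$ for $r\ge2\Lambda$. For an integer $J$ and $\tau=1/J$, minimise
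\begin{equation}\label{eq:discrete}
\sum_{k=0}^{J-1}\mathcal C(\mu_k,\mu_{k+1})+\tau\sum_{k=1}^{J-1}\int\Psi(\rho_k)\,dm
\end{equation}
over $\mu_k=\rho_km$ with $\mu_0=\nu_0$ and $\mu_J=\nu_1$. A minimiser exists by lower semicontinuity. By Lemma \ref{lem:penal}, for $0<k<J$ the density $\rho_k$ is positive and Lipschitz, and there are potentials $\varphi_k^\pm$ for $(\mu_k,\mu_{k\pm1})$ with
\begin{equation}\label{eq:EL}
-d\varphi_k^+-d\varphi_k^-=\tau\Psi''(\rho_k)\,d\rho_k .
\end{equation}
Let $\Pi$ be a concatenation of the $c$-optimal plans between consecutive $\mu_k$.

Lemma \ref{lem:step} gives \eqref{eq:ode} between the nodes. At the node $k\tau$ we apply \eqref{eq:slope} forwards and backwards in time. As $\cH_\xi$ is odd, we obtain
\[
u_h'(k\tau+)-u_h'(k\tau-)\ge\int p'(\rho_k)\,d\rho_k\big(\cH_\xi(-d\varphi_k^+)-\cH_\xi(d\varphi_k^-)\big)\,dm .
\]
By \eqref{eq:EL}, $d\rho_k$ is a positive multiple of the difference of the two arguments of $\cH_\xi$. Since $\cH$ is convex, the integrand is non-negative. So the derivatives jump upwards, and \eqref{eq:ode} holds on all of $(0,1)$.

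Testing \eqref{eq:discrete} with the marginals $\Pi^*_{k\tau}$ shows that the minimum is at most
\[
\tfrac12\iint F^2(\dot\gamma)\,dt\,d\Pi^*+\delta\le Z:=R^2+1 .
\]
Because $\ell(r)\ge r^2/2$, this proves the bound on $w$. It also implies
\[
\iint_{\{F(\dot\gamma)>2R\}}F^2(\dot\gamma)\,dt\,d\Pi\le Z/\Theta,\qquad
\tau\sum_{k=0}^{J-1}\mu_k(\{\rho_k>2\Lambda\})\le Z/\Theta .
\]
On a segment that starts at time $k\tau$ and has speed at most $2R$ we have $\kappa(\gamma_t)\le\kappa(\gamma_{k\tau})+\varpi(2R\tau)$, where $\varpi$ is a modulus of continuity of $\kappa$. Consequently,
\[
\int_0^1e\,dt\le4R^2\Big(2\Lambda\|\kappa\|_{L^1(m)}+\|\kappa\|_\infty\frac Z\Theta+\varpi(2R\tau)\Big)+\|\kappa\|_\infty\frac Z\Theta .
\]
It remains to take $\Theta$ and $J$ large.
\end{proof}

We say that $(F_i,m_i)\to(F,m)$ \emph{uniformly} if $F_i/F\to1$ uniformly on $TM\setminus0$ and $dm_i/dm\to1$ uniformly on $M$.

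\begin{Theorem}\label{th:stab}
Let $(F,m)$ be a continuous structure. Suppose that it is the uniform limit of smooth structures $(F_i,m_i)$ whose deficits $\kappa_i$ tend to zero in $L^1$. Then $(M,d,m)$ satisfies $\CD^e(K,N)$ and has $\infty$-Ricci curvature bounded below by $K$.
\end{Theorem}
\begin{proof}
Assume first that $\nu_0,\nu_1$ have continuous positive densities, and let $W=W_2(\nu_0,\nu_1)$. Lemma \ref{lem:competitor} with $\delta=1/j$ gives plans $\Pi^{*j}$ with marginals at most $\Lambda_jm$. We have no control of $\Lambda_j$, but it is fixed before the approximating structure is chosen. Take $i=i(j)\ge j$ so large that $\Lambda_j\|\kappa_i\|_{L^1}\le1/j$, and apply Proposition \ref{prop:key} on $(F_i,m_i)$ with $R=\operatorname{diam}M+2$, $\Lambda=2\Lambda_j$ and $\delta=1/j$. For large $j$ we obtain plans $\Pi^j$ satisfying \eqref{eq:ode}, with
\[
\int_0^1w_j\le W^2+o(1),\qquad\int_0^1e_j\to0,\qquad W_2(\Pi^j_s,\Pi^j_t)\le(1+o(1))\int_s^t\sqrt{w_j}.
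\]
In particular $\int_0^1\sqrt{w_j}\ge W-o(1)$. Hence $\sqrt{w_j}\to W$ in $L^2(0,1)$, and so $w_j\to W^2$ in $L^1$. By the Arzel\`a--Ascoli theorem, a subsequence of the curves $t\mapsto\Pi^j_t$ converges to a curve $\nu_t$ with $W_2(\nu_s,\nu_t)\le W|t-s|$. This is a geodesic.

For admissible $h$, integrate the first inequality in \eqref{eq:ode} against the Green function of $[0,1]$. The boundary values converge, and lower semicontinuity gives \eqref{eq:LV}. For $N<\infty$ put $y_j=e^{-E_j/N}\in(0,1]$ and $k=KW^2/N$. The second inequality in \eqref{eq:ode} gives
\[
y_j''+ky_j\le\big(|K||w_j-W^2|+e_j\big)/N,
\]
and the right-hand side tends to zero in $L^1$. Testing with $\sin\pi t$ rules out $k\ge\pi^2$, since $y_j(0)$ has a positive limit. For $k<\pi^2$ the Green function of $-\partial_t^2-k$ is bounded and non-negative. Thus $y_j(t)\ge s_k(1-t)y_j(0)+s_k(t)y_j(1)-o(1)$, and \eqref{eq:CDe} follows.

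A general probability measure $\nu$ is the weak limit of the measures
\[
(1-\delta)\sum_l\frac{\int\chi_l\,d\nu}{\int\chi_l\,dm}\,\chi_lm+\delta m,
\]
where $(\chi_l)$ is a continuous partition of unity of mesh $\delta\to0$. These have continuous positive densities, and by Jensen's inequality no $\cU_h$ is larger on them than on $\nu$. Compactness of geodesics and lower semicontinuity extend both inequalities to arbitrary endpoints, with one geodesic for all admissible $h$. Mollifying $h$, we get \eqref{eq:LV} for Lipschitz $h$. A general $h$ is the increasing limit of Lipschitz functions $h_j$ with $h_j'=\min(h',j)$. These satisfy $\lambda_K(h_j)\ge\lambda_K(h)$ for large $j$, so monotone convergence completes the proof.
\end{proof}

\section{From synthetic to distributional bounds}\label{sec:converse}

In this section $(F,m)$ is of Geroch--Traschen class. The geodesic equation has no meaning along a single curve, since $a$ is only square integrable. It does hold along plans of bounded compression.

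\begin{Lemma}\label{lem:geod}
Let $\Pi$ be an optimal plan of bounded compression. Then $\Pi$-a.e.\ curve is of class $W^{2,1}$ on its closed parameter interval and satisfies $\ddot\gamma=a(\gamma,\dot\gamma)$ in charts.
\end{Lemma}
\begin{proof}
Constant curves are trivial. By a countable decomposition we may restrict $\Pi$ to curves whose speed lies in a compact subset of $(0,\infty)$ and which, on a given interval $I$, stay in a compact part of a chart. Let $\zeta\in C_c^\infty(I,\R^n)$. Difference quotients of $L$ in $x$ converge in $\|\cdot\|_1$. By bounded compression,
\[
\frac1\theta\int_I\big[L(\gamma+\theta\zeta,\dot\gamma+\theta\dot\zeta)-L(\gamma,\dot\gamma)\big]\,ds\ \to\ \int_I(L_x\zeta+L_v\dot\zeta)\,ds\qquad\text{in }L^1(\Pi)
\]
as $\theta\to0$. The bracket has non-negative integral because $\gamma$ minimises, so the limit vanishes a.e. Using countably many $\zeta$ we see that, for a.e.\ $\gamma$, the momentum $\xi=L_v(\gamma,\dot\gamma)$ lies in $W^{1,1}(I)$ with $\dot\xi=L_x$. Now $\dot\gamma=H_\xi(\gamma,\xi)$. Apply the chain rule to smooth strong approximations of $H$, and pass to the limit in $L^1(ds\otimes\Pi)$. This gives $\ddot\gamma=H_{\xi x}\dot\gamma+H_{\xi\xi}L_x=a(\gamma,\dot\gamma)$.
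\end{proof}

For smooth $\psi$ let $\Hess\psi(v)=v^iv^j\partial_i\partial_j\psi+a(v)\cdot\partial\psi$. This does not depend on the chart, and for some $f\in L^2(m)$,
\begin{equation}\label{eq:hess}
|\Hess\psi(v)-\Hess\psi(v')|\le f(x)\,(|v|+|v'|)\,|v-v'| .
\end{equation}
If $\phi$ is smooth, then $X=\nabla\phi$ belongs to $C^0\cap W^{1,2}$, so $\eta=\dv X\in L^2$. For smooth $\rho$ define
\begin{equation}\label{eq:B}
\begin{split}
\mathcal B(\rho)&=\int\big[\eta^2\rho+2\eta\,d\rho(X)+\Hess\rho(X)\big]\,dm\\
&=\int\big[\eta^2\rho+d\rho\big(\eta X+a(X)-DX\,X\big)\big]\,dm .
\end{split}
\end{equation}
The second expression results from integrating by parts, and it makes sense for all $\rho\in C^0\cap W^{1,2}$.

\begin{Proposition}\label{prop:bochner}
Suppose that $\CD^e(K,N)$ holds. Then for all smooth $\phi$, all non-negative $\rho\in C^0\cap W^{1,2}$ and all $\beta\in\R$,
\begin{equation}\label{eq:bochner}
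\mathcal B(\rho)\ge\int\Big(KF^2(X)+\frac{2\beta\eta-\beta^2}N\Big)\rho\,dm .
\end{equation}
\end{Proposition}
\begin{proof}
By density and homogeneity we may assume that $\rho=e^\psi$ with $\psi$ smooth, and that $\nu=\rho m$ is a probability measure. Put $\sigma=\eta+d\psi(X)$ and $\bar\eta=\int\eta\,d\nu$. Then $\int\sigma\,d\nu=0$. Since $\bar\eta^2\ge2\beta\bar\eta-\beta^2$, it suffices to prove
\begin{equation}\label{eq:goal}
\Gamma:=K\int F^2(X)\,d\nu+\frac{\bar\eta^2}N\ \le\ \int\big(\sigma^2+\Hess\psi(X)\big)\,d\nu=\mathcal B(\rho).
\end{equation}

Let $\Lambda=4\max\rho$ and $\Psi(r)=r\log r+(\Lambda-r)\log(\Lambda-r)$. For small $t>0$ let $\nu^t=\rho_tm$ minimise
\[
\nu'=\rho'm\ \mapsto\ \int\phi\,d\nu'+\frac{W_2^2(\nu',\nu)}{2t}+t^2\int\Psi(\rho')\,dm .
\]
By Lemma \ref{lem:penal}, $\rho_t$ is Lipschitz with $0<\rho_t<\Lambda$, and $-(\phi+P)$ is a Kantorovich potential, where $P=t^2\Psi'(\rho_t)$. By Lemma \ref{lem:initial}, \emph{every} optimal plan on $[0,t]$ from $\nu^t$ to $\nu$ has initial velocity $Y=\nabla(\phi+P)$. We shall use two such plans: one given by $\CD^e(K,N)$, and a plan $\Pi$ with compression bounded independently of $t$, given by Theorem \ref{th:rajala}. Set $W=W_2(\nu^t,\nu)$ and
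\[
I=\int\psi\,d(\nu-\nu^t),\qquad\cE=\int\log\frac{\rho_t}\rho\,d\nu^t\ge0,\qquad\cG=\int d\rho_t(Y-X)\,dm .
\]
The integrand of $\cG$ is non-negative by \eqref{eq:convex}. Below, constants do not depend on $t$, and limits refer to $t\to0$.

\emph{Step 1: the velocities converge.} Let $X'$ be a smooth vector field. Compare $\nu^t$ with the image of $\nu$ under the flow of $X'$ at time $-t$, whose density is less than $\Lambda$ for small $t$. As $\Psi$ is bounded, this gives
\[
\iint_0^t\big(L(\dot\gamma)-d\phi(\dot\gamma)\big)\,ds\,d\Pi\le t\int\big(L(X')-d\phi(X')\big)\,d\nu+o(t).
\]
The left-hand side is at least $W^2/2t-CW$. So $W=O(t)$, and $\Pi_s\to\nu$ weakly, uniformly in $s\in[0,t]$. Divide by $t$, add the integral of $H(d\phi)$, and let $X'\to X$ uniformly after $t\to0$. By \eqref{eq:convex},
\begin{equation}\label{eq:velocity}
\frac1t\iint_0^t|\dot\gamma_s-X(\gamma_s)|^2\,ds\,d\Pi\to0 .
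\end{equation}
The curves have speed $F(Y(\gamma_0))$, and $X$ is continuous. It follows that
\begin{equation}\label{eq:limits}
\int|F(Y)-F(X)|^2\,d\nu^t\to0,\qquad\frac{W^2}{t^2}\to\int F^2(X)\,d\nu,\qquad\frac It\to\int d\psi(X)\,d\nu=-\bar\eta .
\end{equation}

\emph{Step 2: the curvature condition.} Let $(\mu_s)_{s\in[0,1]}$ be the geodesic from $\nu^t$ to $\nu$ provided by $\CD^e(K,N)$. We have $\Ent(\mu_s)-\Ent(\nu^t)\ge\int\log\rho_t\,d(\mu_s-\nu^t)$, and $\log\rho_t$ is Lipschitz. By dominated convergence, the lower derivative of $\Ent(\mu_s)$ at $s=0$ is therefore at least
\[
b:=t\int d\rho_t(Y)\,dm=t\cG-t\int\eta\,d\nu^t\ge-Ct .
\]
Let $\Delta=\Ent(\nu)-\Ent(\nu^t)=I-\cE$, which is bounded. For $N<\infty$, differentiating \eqref{eq:CDe} at $s=0$ and expanding in $k=O(t^2)$ yields
\[
b\le N\big(1-e^{-\Delta/N}\big)-KW^2\big(\tfrac13+\tfrac16e^{-\Delta/N}\big)+O(t^4).
\]
For $N=\infty$ we get $b\le\Delta-KW^2/2$. In either case $b\le\Delta+Ct^2$, while $\Delta\le I\le Ct$. Thus $\Delta=O(t)$, $\cE=O(t)$ and $\cG=O(1)$, and
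\[
b\le\Delta-\frac{\Delta^2}{2N}-\frac K2W^2+O(t^3).
\]
Using $\Delta^2\ge I^2-Ct\cE$ and \eqref{eq:limits}, we arrive at
\begin{equation}\label{eq:star}
t\cG+(1-Ct)\cE+\frac{t^2}2\Gamma\le I+t\int\eta\,d\nu^t+o(t^2).
\end{equation}

\emph{Step 3: expansion of $I$.} The curves of $\Pi$ may be fast, and \eqref{eq:hess} is too weak to control fast curves. We show that their contribution is absorbed by $\cG$ and $\cE$. On $Z=\{\rho_t>\Lambda/2\}$ we have $\rho_t\ge2\rho$, so $\nu^t(Z)\le C\cE$. Since $|Y-X|\le C+C|F(Y)-F(X)|$, \eqref{eq:limits} gives
\[
\int_Z|Y-X|\,d\nu^t\le C\cE+o(1)\sqrt{\cE}.
\]
Off $Z$ we have $1/\Psi''(\rho_t)\ge\rho_t/2$. Together with $d\rho_t=dP/(t^2\Psi''(\rho_t))$ and \eqref{eq:convex}, this implies
\[
\int_{M\setminus Z}|Y-X|^2\,d\nu^t\le Ct^2\cG .
\]
Let $G=\{|Y-X|\le1\}\setminus Z$. Then $\nu^t(M\setminus G)\le C\cE+Ct^2\cG\to0$, and by Young's inequality
\begin{equation}\label{eq:error}
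Ct\Big(\int|Y-X|\,d\nu^t+\nu^t(M\setminus G)\Big)\le t\cG+o(1)\cE+o(t^2)
\end{equation}
for any fixed $C$.

For curves starting outside $G$ we use only
\[
|\psi(\gamma_t)-\psi(\gamma_0)-t\,d\psi(X)|\le Ct(1+|Y-X|).
\]
Curves starting in $G$ have uniformly bounded speed, and by Lemma \ref{lem:geod} almost all of them satisfy
\[
\psi(\gamma_t)-\psi(\gamma_0)=t\,d\psi(Y)+\int_0^t(t-s)\,\Hess\psi(\dot\gamma_s)\,ds .
\]
Integrate over these curves. By \eqref{eq:hess}, \eqref{eq:velocity} and bounded compression, replacing $\dot\gamma_s$ by $X(\gamma_s)$ costs $o(t^2)$. The marginals of the restricted plan have bounded densities and converge weakly to $\nu$. Hence they also converge when tested with $\Hess\psi(X)\in L^2(m)$. Taking \eqref{eq:error} into account,
\[
I\le t\int d\psi(X)\,d\nu^t+\frac{t^2}2\int\Hess\psi(X)\,d\nu+t\cG+o(1)\cE+o(t^2).
\]

\emph{Step 4: conclusion.} Inserting this into \eqref{eq:star} gives, for some $\theta=\theta_t\to1$,
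\[
\frac{t^2}2\Big(\Gamma-\int\Hess\psi(X)\,d\nu\Big)\le t\int\sigma\,d\nu^t-\theta\cE+o(t^2).
\]
With the uniformly bounded function $r=\rho_t/\rho$ we can write
\[
t\int\sigma\,d\nu^t-\theta\cE=\int\big[t\sigma(r-1)-\theta(r\log r-r+1)\big]\,d\nu .
\]
The integrand is at most $Ct^2\sigma^2$, because $r\log r-r+1\ge c(r-1)^2$ on bounded sets. Maximising over all $r\ge0$ shows that it is also at most $\theta(e^{t\sigma/\theta}-1-t\sigma/\theta)$. By dominated convergence the integral is at most $\frac{t^2}2\int\sigma^2\,d\nu+o(t^2)$. This proves \eqref{eq:goal}.
\end{proof}

Inequality \eqref{eq:bochner} tests the curvature only along the rough sections $\nabla\phi$, and it still contains the term $\tr(B^2)$. Both defects disappear when we let such sections foliate the tangent bundle.

\begin{Theorem}\label{th:converse}
If a Geroch--Traschen structure satisfies $\CD^e(K,N)$, then $\Ric_N\ge KF^2$ distributionally.
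\end{Theorem}
\begin{proof}
Work in a chart $U$, and fix a symmetric matrix $Q$ and a test function $\chi\ge0$ on $U\times(\R^n\setminus0)$. For $\xi\in\R^n$ choose a smooth $\phi^\xi$ that equals $\xi\cdot x+\frac12Qx\cdot x$ near the projection of the support of $\chi$. There, put
\[
X^\xi(x)=\nabla\phi^\xi=H_\xi(x,\xi+Qx),\qquad
\rho^\xi(x)=e^{V(x)}\chi(x,X^\xi(x))\det H_{\xi\xi}(x,\xi+Qx).
\]
Each $\rho^\xi$ is non-negative, belongs to $C^0\cap W^{1,2}$, and is supported where $X^\xi\ne0$. It vanishes for $\xi$ outside a compact set. Let $\mathcal B^\xi$ be the functional \eqref{eq:B} belonging to $\phi^\xi$, and let $B_Q(x,v)=g^{-1}(Q+\Xi)$, with $\Xi$ as in Lemma \ref{lem:riccati} for $\cL=L$. We claim that
\begin{equation}\label{eq:foliate}
\int\mathcal B^\xi(\rho^\xi)\,d\xi=\langle\Ric_\infty,\chi\rangle+\iint\tr(B_Q^2)\,\chi\,dx\,dv .
\end{equation}
For smooth data, integrating by parts in the second line of \eqref{eq:B} and using \eqref{eq:riccati} gives $\mathcal B(\rho)=\int(\tr(B^2)+\Ric_\infty(X))\rho\,dm$. The substitution $v=X^\xi(x)$ then yields \eqref{eq:foliate}. Both sides are continuous under strong convergence, so the claim holds in general.

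Integrate \eqref{eq:bochner} over $\xi$, recalling that $\eta=\tr B_Q-S$ along $X^\xi$. We obtain
\[
\Ric_\infty-KF^2\ \ge\ f_{Q,\beta}:=-\tr(B_Q^2)+\frac{2\beta(\tr B_Q-S)-\beta^2}N\ \in L^1_{\rm loc}
\]
as distributions. Thus $\Ric_\infty-KF^2$ is a measure with non-negative singular part. Its density dominates a.e.\ the supremum of $f_{Q,\beta}$ over rational $Q$ and $\beta$, and hence over all $Q$ and $\beta$. At a given point, $g$ and $\Xi$ are symmetric, so we can choose $Q$ with $B_Q=\alpha\,\mathrm{id}$ for any $\alpha\in\R$. For $N<\infty$ take $\alpha=-S/(N-n)$ and $\beta=n\alpha-S$, which gives $f_{Q,\beta}=S^2/(N-n)$. For $N=\infty$ take $\alpha=0$. In both cases $\Ric_N-KF^2\ge0$.
\end{proof}

Theorems \ref{th:reg}, \ref{th:stab} and \ref{th:converse} combine into our main result.

\begin{Theorem}\label{th:main}
Let $(F,m)$ be a Finsler structure of Geroch--Traschen class on a closed connected $n$-manifold, and let $K\in\R$ and $N\in(n,\infty]$. The following are equivalent:
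\begin{itemize}
\item[(i)] $\Ric_N\ge KF^2$ holds distributionally.
\item[(ii)] $(F,m)$ is a uniform limit of smooth structures whose deficits tend to zero in $L^1$.
\item[(iii)] $(M,d,m)$ satisfies $\CD^e(K,N)$.
\end{itemize}
For $N=\infty$ they are also equivalent to $(M,d,m)$ having $\infty$-Ricci curvature bounded below by $K$.
\end{Theorem}

Condition (ii) is preserved under uniform limits by a diagonal argument. This has a consequence that is not visible in \eqref{eq:ric}, where first derivatives enter quadratically.

\begin{Corollary}
Within the Geroch--Traschen class, the distributional bound $\Ric_N\ge KF^2$ is closed under uniform convergence. No control of the derivatives along the sequence is needed.
\end{Corollary}

\begin{remark}
The borderline case $N=n$ follows by a limit. As in \cite{Ohta}, let $\Ric_n\ge KF^2$ mean that $S=0$ a.e.\ and $\Ric_\infty\ge KF^2$. This holds if and only if $\Ric_N\ge KF^2$ for all $N>n$. Likewise, by compactness of geodesics, $\CD^e(K,n)$ holds if and only if $\CD^e(K,N)$ holds for all $N>n$. So (i) and (iii) are equivalent for $N=n$ as well.
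\end{remark}

We close by indicating what has not been proved. For finite $N$ we obtain the entropic form of the curvature-dimension condition. On essentially non-branching spaces it coincides with Sturm's $\CD(K,N)$ by \cite{EKS,CM}, but we have not established essential non-branching here. Our metrics are reversible and smooth in the fibres, so the lower vertical regularity considered in \cite{EMOO} is not covered. Nor is Lorentzian signature, where the estimates \eqref{eq:convex} degenerate at the light cone. Finally, Theorem \ref{th:main} produces smooth approximations with deficits that are small in $L^1$. We do not know whether they can always be made uniformly small, as they can for Riemannian metrics of class $C^1$ by \cite{KOV}.

\end{document}
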